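\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,bbm,enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\Cs}{\ensuremath{\mathrm{C}^\ast}}
\newcommand{\Ot}{\mathcal{O}_2}
\newcommand{\one}{\mathbf{1}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\bbu}{\mathbbm{u}}
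\newcommand{\bbx}{\mathbbm{x}}
\newcommand{\bby}{\mathbbm{y}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Prim}{Prim}

\begin{document}

\title[Equivariantly $\Ot$-stable actions: a short proof]{A short proof of the classification of equivariantly $\Ot$-stable amenable actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pagliero and Szab\'o showed that amenable, isometrically shift-absorbing, equivariantly $\Ot$-stable actions of a second-countable, locally compact group on separable, nuclear \Cs-algebras are determined by the dynamics on the primitive ideal space.
We give a short proof of their theorem in its stable, strongly stable and unital forms.
The main step obtains an invariant projection directly from a quasicentral approximate unit by means of a scaling element.
The argument uses the non-equivariant $\Ot$-stable classification, but no embedding, absorption or intertwining theorem for group actions.
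\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A separable, nuclear \Cs-algebra that absorbs the Cuntz algebra $\Ot$ is determined up to stable isomorphism by its primitive ideal space.
This theorem is due to Kirchberg \cite{Kir00}, and a complete proof was published by Gabe \cite{Gab20}.
Its dynamical versions were first found for simple \Cs-algebras.
Izumi \cite{Izu04} treated finite groups, Szab\'o \cite{Sza18} countable amenable groups, and Suzuki \cite{Suz21} amenable actions of countable exact groups.
Gabe and Szab\'o \cite{GS24} then introduced isometric shift-absorption and classified actions of locally compact groups on Kirchberg algebras.
Building on their work, Pagliero and Szab\'o removed simplicity.
In the statement of their theorem, $\alpha^\sharp$ is the action that $\alpha$ induces on primitive ideals; the other terms are recalled in Section~\ref{sec:prelim}.

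\begin{introthm}[{\cite[Theorem 5.6]{PS}}]\label{thm:main}
Let $G$ be a second-countable, locally compact group, and let $A$ and $B$ be separable, nuclear \Cs-algebras.
Suppose that $\alpha:G\curvearrowright A$ and $\beta:G\curvearrowright B$ are amenable, isometrically shift-absorbing and equivariantly $\Ot$-stable, and that
$f:(\Prim(A),\alpha^\sharp)\to(\Prim(B),\beta^\sharp)$
is an equivariant homeomorphism.
Assume one of the following:
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item $A$ and $B$ are stable;
\item $\alpha$ and $\beta$ are strongly stable;
\item $A$ and $B$ are unital.\footnote{In \cite{PS}, case (iii) is stated for exact $G$. No other group acts amenably on a non-zero unital \Cs-algebra \cite[Corollary 3.6]{OS21}, and we will not use exactness.}
\end{enumerate}
Then there is a cocycle conjugacy $(\f,\bbu):(A,\alpha)\to(B,\beta)$ with $\f(\p)=f(\p)$ for all $\p\in\Prim(A)$.
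In cases \textup{(ii)} and \textup{(iii)} it can be chosen to be a very strong cocycle conjugacy.
\end{introthm}

Conversely, every cocycle conjugacy induces such a homeomorphism, because conjugation by a unitary multiplier preserves each ideal.

The proof in \cite{PS} passes through a classification of cocycle morphisms by equivariant morphisms of ideal lattices, viewed as abstract Cuntz semigroups.
Its existence half follows the pattern of \cite{KP00,Gab20,GS24}.
One maps the suspension $SA$ into a sequence algebra, keeps control of the generated ideals through a reindexing argument, proves a uniqueness theorem for such maps, extends to $SA\rtimes\mathbb Z$, and cuts down to $A$.
The proof also draws on the domination and absorption lemmas of \cite{GS24}, and on the McDuff-type, reparametrisation and intertwining theorems of \cite{Sza21}.

The purpose of this article is to prove Theorem~\ref{thm:main} without that apparatus.
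We import two substantial results, neither of which involves a group: Kirchberg's theorem, and a Hahn--Banach theorem for nuclear maps \cite[Theorem 3.3]{Gab20}.
The second is used in \cite{PS} as well.
In place of the first, \cite{PS} uses \cite[Theorem 14.1]{Gab24}, a generalisation of the embedding theorem from which Kirchberg's theorem is deduced in \cite{Gab20}.
We do not recover the classification of morphisms with exact domain in \cite[Corollary 5.1]{PS}, which our route bypasses.

Kirchberg's theorem reduces the problem to two actions $\alpha,\beta$ on one \Cs-algebra with $\alpha^\sharp=\beta^\sharp$.
It then suffices to understand inner automorphisms, for which we prove the following (see Theorems~\ref{thm:uniqueness} and~\ref{thm:existence}).

\begin{introthm}\label{thm:B}
Let $\alpha,\beta:G\curvearrowright A$ be as in case \textup{(ii)} or \textup{(iii)} of Theorem~\ref{thm:main}, with $\alpha^\sharp=\beta^\sharp$.
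\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item An inner automorphism that almost commutes with $\alpha$ is almost implemented by the endpoint of a path of almost invariant unitaries starting at $\one$.
\item There are inner automorphisms that almost intertwine $\alpha$ and $\beta$.
\end{enumerate}
\end{introthm}

The main new point is the proof of (ii).
There is an equivariant representation $\pi$ of $(A,\alpha)$ on the $\beta$-equivariant Hilbert module $L^2(G,A)$.
Functions concentrated near $1_G$ give a projection $q$ in the relative central sequence algebra of $\pi$, and the compression of $\pi$ by $q$ is the identity map of $A$.
We need an \emph{invariant} projection equivalent to $q$.
A quasicentral approximate unit gives invariant positive contractions $y,z$ with $yq=q$ and $zy=y$.
By nuclearity $z$ is dominated by $q$, hence by $y$, and averaging makes the latter domination invariant.
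The result is an invariant element $x$ with $(x^*x)x=x$, and a formula of Blackadar and Cuntz \cite{BC82} turns it into the required projection.

The other ideas have well-known sources.
The representation $\pi$, and the idea of compressing it by a quasicentral approximate unit, come from \cite[Section 4]{PS}.
Scaling elements were used to find projections in non-simple purely infinite \Cs-algebras by Pasnicu and R{\o}rdam \cite{PR07}.
Our averaging formula is that of Suzuki \cite{Suz21} and Gabe--Szab\'o \cite[Lemmas 3.16 and 4.2]{GS24}.
Uniqueness is obtained from Connes' $2\times2$ matrix trick, as in \cite{Gab20,Sza18,Suz21} and in Nawata's work \cite{Naw} on the Razak--Jacelon algebra.
The last step is an intertwining in the style of Elliott and Evans--Kishimoto \cite{EK97}; compare \cite{Sza21}.
All of these arguments are given in full.

Section~\ref{sec:prelim} fixes terminology and states the results that we quote.
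Section~\ref{sec:commutants} contains the averaging lemma.
The two parts of Theorem~\ref{thm:B} are proved in Sections~\ref{sec:uniqueness} and~\ref{sec:existence}, and Theorem~\ref{thm:main} in Section~\ref{sec:classification}.

\section{Preliminaries}\label{sec:prelim}

\begin{notation}
We fix a second-countable, locally compact group $G$, a left Haar measure, and compact sets $K_0\subseteq K_1\subseteq\cdots$ whose interiors cover $G$.
The letter $K$ always stands for a compact subset of $G$.
Actions are point-norm continuous, and ideals are closed and two-sided.
We write $\M(A)$ for the multiplier algebra of $A$, and $\U(\one+A)$ for the unitaries with scalar part $\one$ in the unitisation, identified with $\U(A)$ if $A$ is unital.
An \emph{inner} automorphism is one of the form $\Ad(u)$ with $u\in\U(\one+A)$.

For an action $\alpha:G\curvearrowright A$, the Hilbert $A$-module $L^2(G,A)$ is the completion of $C_c(G,A)$ for $\langle\xi,\eta\rangle=\int\xi(h)^*\eta(h)\,dh$.
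It is an $\M(A)$-bimodule under pointwise multiplication, and carries the action $\bar\alpha_g(\xi)(h)=\alpha_g(\xi(g^{-1}h))$.
The left regular representation on $L^2(G)$ is $\lambda$.

We put $A_\infty=\ell^\infty(\mathbb N,A)/c_0(\mathbb N,A)$.
This is an ideal of $\M(A)_\infty$ and contains $A$ as the constant sequences.
The class of $(x_n)_n$ is written $x=[x_n]$.
The termwise action on $A_\infty$, which need not be continuous, is again called $\alpha$.
Its fixed points form $A_\infty^\alpha$, and the elements with continuous orbit map form $A_{\infty,\alpha}$.
\end{notation}

\begin{remark}\label{rem:brown}
By \cite[Theorem 2]{Bro00}, if $[x_n]\in A_{\infty,\alpha}$, then the maps $g\mapsto\alpha_g(x_n)$ are equicontinuous.
Hence, given $K$ and $\e>0$, all sufficiently late terms $x_n$ satisfy
\[
\|\alpha_g(x_n)-x_n\|\le\|\alpha_g(x)-x\|+\e\qquad(g\in K),
\]
and likewise for any other $*$-polynomial in $x$, $\alpha_g(x)$ and continuous $A$-valued functions of $g$.
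In particular, $x$ is fixed exactly when $(x_n)_n$ is \emph{asymptotically invariant}, that is, $\max_{g\in K}\|\alpha_g(x_n)-x_n\|\to0$ for all $K$.
\end{remark}

\begin{remark}[{see \cite[Lemma 1.4]{Kas88}}]\label{rem:kasparov}
A separable \Cs-algebra $D$ with an action $\delta$ has an asymptotically invariant, sequential approximate unit of positive contractions.
If $A$ is separable and $\pi:(A,\alpha)\to(\M(D),\delta)$ is an equivariant $*$-homomorphism, it can be chosen to commute asymptotically with each $\pi(a)$.
\end{remark}

\begin{definition}[{see \cite{GS24,PS}}]
A \emph{cocycle conjugacy} $(\f,\bbu):(A,\alpha)\to(B,\beta)$ consists of an isomorphism $\f:A\to B$ and a strictly continuous map $\bbu:G\to\U(\M(B))$ with
\[
\bbu_{gh}=\bbu_g\beta_g(\bbu_h),\qquad\f\circ\alpha_g=\Ad(\bbu_g)\circ\beta_g\circ\f.
\]
It is \emph{very strong} if there is a norm-continuous path $(Z_t)_{t\ge0}$ in $\U(\one+B)$ such that $Z_t\beta_g(Z_t)^*\to\bbu_g$ in norm, uniformly on compact sets.
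In that case $\bbu$ is norm-continuous and takes values in $\U(\one+B)$.
\end{definition}

\begin{definition}[{see \cite{OS21,GS24,PS}}]
An action $\alpha$ on a separable \Cs-algebra $A$ is called
\begin{itemize}[leftmargin=*]
\item \emph{amenable} if there is a net of contractions $\zeta_i\in C_c(G,A)\subseteq L^2(G,A)$ with $\langle\zeta_i,\zeta_i\rangle\to\one$ strictly, $\|a\zeta_i-\zeta_ia\|\to0$ and $\max_{g\in K}\|(\bar\alpha_g(\zeta_i)-\zeta_i)a\|\to0$ for all $a$ and $K$;
\item \emph{isometrically shift-absorbing} if there is an equivariant linear map $\mathfrak s$ from $(L^2(G),\lambda)$ to $(A_{\infty,\alpha}\cap A')/(A_{\infty,\alpha}\cap A^\perp)$ with $\mathfrak s(\xi)^*\mathfrak s(\eta)=\langle\xi,\eta\rangle\one$;
\item \emph{equivariantly $\Ot$-stable} if it is cocycle conjugate to $\alpha\otimes\id_{\Ot}$;
\item \emph{strongly stable} if it is conjugate to $\alpha\otimes\id_{\K}$, where $\K=\K(\ell^2(\mathbb N))$.
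\end{itemize}
\end{definition}

We use the first three properties only through the following consequences.

\begin{lemma}\label{lem:ASO}
Amenability, isometric shift-absorption and equivariant $\Ot$-stability of $\alpha$ imply, respectively:
\begin{enumerate}[leftmargin=2.5em]
\item[\textup{(A)}] There is a sequence of contractions $\zeta_k\in C_c(G,A)$ such that, for all $a$ and $K$,
\[
\langle\zeta_k,\zeta_k\rangle a\to a,\qquad\|a\zeta_k-\zeta_ka\|\to0,\qquad\max_{g\in K}\|\bar\alpha_g(\zeta_k)-\zeta_k\|\to0.
\]
\item[\textup{(S)}] There is an equivariant $\M(A)$-bimodule map $\sigma:L^2(G,A)\to A_{\infty,\alpha}$ with $\sigma(\xi)^*\sigma(\eta)=\langle\xi,\eta\rangle$.
\item[\textup{(O)}] There are unital $*$-homomorphisms $\iota_k:\Ot\to\M(A)$ such that, for all $x$, $a$ and $K$,
\[
\|[\iota_k(x),a]\|\to0,\qquad\max_{g\in K}\|(\alpha_g(\iota_k(x))-\iota_k(x))a\|\to0.
\]
\end{enumerate}
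\end{lemma}

\begin{proof}
For (A), use vectors $\zeta_ie$, where $e$ is chosen first, far out in an asymptotically invariant approximate unit, and $i$ is then taken large.
For (S), the formula $\sigma(\xi\otimes a)=\mathfrak s(\xi)a$ preserves inner products on $L^2(G)\odot A$, so it extends by continuity.
For (O), recall that $\Ot\cong\Ot^{\otimes\infty}$ \cite[Section 5.2]{Ror02}.
We may thus write $A=A_0\otimes\Ot^{\otimes\infty}$ and $\alpha_g=\Ad(\bbu_g)\circ(\alpha^0_g\otimes\id)$.
Let $\iota_k$ be the inclusion of the $k$-th copy of $\Ot$.
The first limit is clear.
The second follows from
\[
\|(\alpha_g(\iota_k(x))-\iota_k(x))a\|\le\|[\iota_k(x),\bbu_g^*a]\|+\|[\iota_k(x),a]\|
\]
and compactness of $\{\bbu_g^*a\mid g\in K\}$.
\end{proof}

\begin{remark}\label{rem:permanence}
Let $U$ be a unitary representation of $G$ on a separable Hilbert space $H$.
Properties (S) and (O) pass from $\alpha$ to the action $\alpha\otimes\Ad(U)$ on $A\otimes\K(H)$, as witnessed by $\sigma\otimes\id$ and $\iota_k\otimes\one$.
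Property (A) passes to $\alpha\otimes\id_\K$, as one sees by tensoring $\zeta_k$ with finite-rank projections increasing to $\one$.
\end{remark}

\begin{definition}
An action $\alpha$ on a separable \Cs-algebra $A$ is \emph{admissible} if it satisfies (A), (S) and (O), and either $\alpha$ is strongly stable or $A$ is unital.
\end{definition}

Here are the two non-equivariant theorems mentioned in the introduction.

\begin{theorem}[{Kirchberg; see \cite[Theorem 6.13]{Gab20}}]\label{thm:kirchberg}
Let $A$ and $B$ be separable, nuclear, $\Ot$-stable \Cs-algebras, both stable or both unital.
Every homeomorphism $\Prim(A)\to\Prim(B)$ is induced by an isomorphism $A\to B$.
\end{theorem}

\begin{theorem}[{see \cite[Theorem 3.3]{Gab20}, which follows Kirchberg--R{\o}rdam}]\label{thm:HB}
Let $A$ be nuclear, $j:A\to D$ a $*$-homomorphism, and $\rho:A\to D$ a completely positive map with $\rho(I)\subseteq\overline{Dj(I)D}$ for each ideal $I$ of $A$.
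Then $\rho$ is a point-norm limit of maps of the form $\sum_{i=1}^md_i^*j(\,\cdot\,)d_i$ with $d_i\in D$.
\end{theorem}

If $D$ carries an action with (O), one can take $m=1$.
Indeed, choose isometries $s_1,\dots,s_m\in\Ot$ with orthogonal ranges, and use $d=\sum_i\iota_k(s_i)d_i$ for large $k$.

\section{Relative commutants and averaging}\label{sec:commutants}

In this section, $\alpha:G\curvearrowright A$ and $\delta:G\curvearrowright D$ are actions on separable \Cs-algebras.

\begin{definition}
A uniformly bounded sequence of linear maps $\f_n:A\to\M(D)$ is \emph{asymptotically equivariant} if
\[
\sup_{g\in K}\|\delta_g(\f_n(a))-\f_n(\alpha_g(a))\|\to0
\]
for all $a$ and $K$.
The convergence is then uniform for $a$ in compact sets, and the property depends only on the induced map $\f:A\to\M(D)_\infty$.
\end{definition}

\begin{notation}
Fix an asymptotically equivariant sequence of $*$-homomorphisms $\f_n:A\to\M(D)$.
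We put
\[
F(\f)=(D_\infty\cap\f(A)')/(D_\infty\cap\f(A)^\perp),
\]
and let $F^G(\f)\subseteq F(\f)$ be the image of $D_\infty^\delta\cap\f(A)'$.
Two elements $x,y$ of $D_\infty\cap\f(A)'$ have the same class if and only if $x\f(a)=y\f(a)$ for all $a$.
We use one letter for an element and its class.
The symbols $\sim$ and $\precsim$ denote Murray--von Neumann equivalence and subequivalence of projections.
\end{notation}

\begin{lemma}[Averaging]\label{lem:averaging}
Assume that $\alpha$ satisfies \textup{(A)} and $\delta$ satisfies \textup{(S)}.
Let $c\in D_\infty$, $y\in D_\infty^\delta$ and $z\in D_\infty^\delta\cap\f(A)'$ be such that
\[
c^*yc\,\f(a)=z\f(a)\qquad(a\in A).
\]
Then the same identity holds with some $v\in D_\infty^\delta$ in place of $c$.
If $c$ commutes with $\f(A)$, then $v$ can be chosen to commute with $\f(A)$.
\end{lemma}

\begin{proof}
Choose representing sequences, and define $T_n:C_c(G,A)\to C_c(G,D)$ by
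\[
(T_n\zeta)(h)=\delta_h(c_n)\f_n(\zeta(h)).
\]
Then $\|T_n\zeta\|\le\|c_n\|\|\zeta\|$ and $T_n(\zeta a)=(T_n\zeta)\f_n(a)$.
We claim that, for fixed $\zeta$, $K$ and $a$,
\begin{align}
\max_{g\in K}\|\bar\delta_g(T_n\zeta)-T_n(\bar\alpha_g(\zeta))\|&\to0,\label{eq:T1}\\
\|\langle T_n\zeta,y_nT_n\zeta\rangle-z_n\f_n(\langle\zeta,\zeta\rangle)\|&\to0,\label{eq:T2}\\
\|\f_n(a)T_n\zeta-T_n(a\zeta)\|&\to0\quad\text{if }c\in\f(A)'.\label{eq:T3}
\end{align}
All functions involved are supported in a fixed compact set, so uniform estimates suffice.
Since $\bar\delta_g(T_n\zeta)(h)=\delta_h(c_n)\delta_g(\f_n(\zeta(g^{-1}h)))$, asymptotic equivariance gives \eqref{eq:T1}.
Next, apply $\delta_h^{-1}$ and use that $y$ and $z$ are fixed.
Uniformly for $(h,b)$ in compact subsets of $G\times A$, this gives
\[
\|(\delta_h(c_n)^*y_n\delta_h(c_n)-z_n)\f_n(b)\|
=\|(c_n^*y_nc_n-z_n)\f_n(\alpha_h^{-1}(b))\|+o(1)\to0.
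\]
As $z$ commutes with $\f(A)$, we obtain \eqref{eq:T2}.
In the same way, \eqref{eq:T3} follows from $\|[\f_n(a),\delta_h(c_n)]\|=\|[\f_n(\alpha_h^{-1}(a)),c_n]\|+o(1)$.

Take $\zeta_k$ as in (A), and put $\xi_n=T_n\zeta_{k(n)}$.
If $k(n)\to\infty$ slowly enough, then this bounded sequence satisfies
\[
\max_{g\in K}\|\bar\delta_g(\xi_n)-\xi_n\|\to0,\qquad
\|(\langle\xi_n,y_n\xi_n\rangle-z_n)\f_n(a)\|\to0
\]
for all $K$ and $a$.
If $c\in\f(A)'$, it also satisfies $\|\f_n(a)\xi_n-\xi_n\f_n(a)\|\to0$.

Let $\sigma$ be given by (S) for $\delta$.
These three norms are unchanged if we replace $\xi_n$ by $\sigma(\xi_n)\in D_{\infty,\delta}$, and $\langle\xi_n,y_n\xi_n\rangle$ by $\sigma(\xi_n)^*y_n\sigma(\xi_n)$.
For each $n$, let $v_n\in D$ be a late term of a sequence of norm at most $\|\xi_n\|$ that represents $\sigma(\xi_n)$.
By Remark~\ref{rem:brown} we can arrange that passing from $\sigma(\xi_n)$ to $v_n$ increases the three norms by at most $2^{-n}$, for $g\in K_n$ and for the first $n$ members $a$ of a dense sequence in $A$.
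Then $v=[v_n]$ has the required properties.
\end{proof}

\begin{corollary}\label{cor:averaging}
Assume that $\alpha$ satisfies \textup{(A)} and $\delta$ satisfies \textup{(S)}.
If $y,z\in F^G(\f)$ and $z=c^*yc$ for some $c\in F(\f)$, then $z=v^*yv$ for some $v\in F^G(\f)$.
In particular, projections of $F^G(\f)$ that are subequivalent in $F(\f)$ are subequivalent in $F^G(\f)$.\qed
\end{corollary}

The next two lemmas are standard in nature.

\begin{lemma}\label{lem:O2}
Assume that $\delta$ satisfies \textup{(O)}, and let $C$ be $F(\f)$ or $F^G(\f)$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item For each separable \Cs-subalgebra $S\subseteq C$ there is a $*$-homomorphism $S\otimes\Ot\to C$ with $s\otimes\one\mapsto s$.
\item If $p,q\in C$ are projections with $p\precsim q\precsim p$, then $p\sim q$.
\item If $C$ is unital, then $\U(C)$ is connected.
\end{enumerate}
This applies in particular to $C=D_\infty^\delta$, by taking for $\f_n$ the unital map $\mathbb C\to\M(D)$.
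\end{lemma}

\begin{proof}
It is enough to treat $F^G(\f)$, since $F(\f)$ is the case of the trivial group.

(i) Lift $S$ to a separable \Cs-subalgebra $S_0\subseteq D_\infty^\delta\cap\f(A)'$.
If $k(n)\to\infty$ fast enough, then the range of $\iota=[\iota_{k(n)}]:\Ot\to\M(D)_\infty$ commutes with the separable subsets $S_0$ and $\f(A)S_0$ of $D_\infty$, and $\iota(\Ot)S_0\subseteq D_\infty^\delta$.
For $s\in S_0$ we get $\f(a)\iota(x)s=\f(a)s\iota(x)=\iota(x)s\f(a)$.
Hence $s\otimes x\mapsto\iota(x)s$ defines a $*$-homomorphism $S_0\otimes\Ot\to C$.
It vanishes on $(S_0\cap\f(A)^\perp)\otimes\Ot$, so it factors through $S\otimes\Ot$.

(ii) By (i), we have $[p]=2[p]$ in the Murray--von Neumann semigroup of $C$.
As $[p]$ is a summand of $[q]$, it follows that $[q]=[p]+[q]$.
By symmetry $[p]=[p]+[q]$.

(iii) Let $u\in\U(C)$ and apply (i) to $\Cs(u)$.
For a projection $r\in\Ot$, let $u_r\in\U(C)$ be the image of $u\otimes r+\one\otimes(\one-r)$.
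All projections $r\ne0,\one$ in $\Ot$ are homotopic \cite{Cun81}, so the corresponding $u_r$ define one element $\nu$ of the group of components of $\U(C)$.
Writing $\one\in\Ot$ as a sum of two, and of three, non-zero projections shows that the class of $u$ equals both $\nu^2$ and $\nu^3$.
It is therefore trivial.
\end{proof}

\begin{lemma}\label{lem:unitary}
Let $\alpha$ be strongly stable, and let $v\in A_\infty^\alpha$ satisfy $v^*va=a$ for all $a\in A$.
Then there are self-adjoint $b_1,b_2\in A_\infty^\alpha$ such that $u=e^{ib_2}e^{ib_1}$ satisfies $uau^*=vav^*$ for all $a\in A$.
\end{lemma}

\begin{proof}
Suppose that $x^2=0$ and $x^*xd=d$ in some \Cs-algebra.
Then $x^*d=0$, so $x-x^*$ sends $d$ to $xd$ and $xd$ to $-d$.
Hence $\exp(\frac\pi2(x-x^*))d=xd$.

By strong stability there are invariant isometries $r_k\in\M(A)$ with $ar_k\to0$ for all $a\in A$.
A subsequence gives an invariant isometry $s\in\M(A)_\infty$ with $vs=0=s^*v$.
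The elements $x_1=sv$ and $x_2=vv^*s^*$ of $A_\infty^\alpha$ have square zero.
Put $ib_j=\frac\pi2(x_j-x_j^*)$.
The first paragraph yields $e^{ib_1}a=sva$ and $e^{ib_2}sva=va$.
Thus $ua=va$ for all $a\in A$, which implies the claim.
\end{proof}

\section{Uniqueness results}\label{sec:uniqueness}

\begin{definition}
By a \emph{tolerance} we mean a triple $\tau=(\F,K,\e)$ with $\F\subset A$ finite, $K\subseteq G$ compact and $\e>0$.
Given actions $\alpha,\beta:G\curvearrowright A$, an automorphism $\theta$ of $A$ is \emph{$\tau$-equivariant from $\alpha$ to $\beta$} if
\[
\max_{a\in\F}\max_{g\in K}\|\beta_g(\theta(a))-\theta(\alpha_g(a))\|<\e.
\]
\end{definition}

\begin{theorem}[Uniqueness]\label{thm:uniqueness}
Let $\alpha:G\curvearrowright A$ be admissible.
For each tolerance $(\F,K,\e)$ there is a tolerance $\tau$ with the following property.
If $\theta$ is inner and $\tau$-equivariant from $\alpha$ to $\alpha$, then there is a norm-continuous path $(u_t)_{t\in[0,1]}$ in $\U(\one+A)$ with $u_0=\one$ and
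\[
\|u_1\theta(a)u_1^*-a\|<\e,\qquad\|\alpha_g(u_t)-u_t\|<\e
\]
for all $a\in\F$, $g\in K$ and $t\in[0,1]$.
\end{theorem}

\begin{proof}
Otherwise there is an asymptotically equivariant sequence $\theta_n=\Ad(w_n)$ of inner automorphisms, none of which admits such a path.
Put $w=[w_n]$, and consider
\[
\f_n=\id_A\oplus\theta_n:A\to A\otimes M_2,
\]
where $A\otimes M_2$ carries $\alpha\otimes\id$.
Let $(e_k)_k$ be an asymptotically invariant approximate unit of $A$.
If $k(n)\to\infty$ slowly enough, then both $e=[e_{k(n)}]$ and $wew^*$ are fixed.
Hence
\[
p=e\otimes e_{11},\qquad q=wew^*\otimes e_{22}
\]
define projections in $F^G(\f)$, where $e_{ij}$ are the matrix units.
They are equivalent in $F(\f)$ via $we\otimes e_{21}$.
By Corollary~\ref{cor:averaging} and Lemma~\ref{lem:O2}(ii), they are equivalent in $F^G(\f)$.

Multiply a fixed representative of the implementing partial isometry by $q$ on the left and $p$ on the right.
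The result has the form $v\otimes e_{21}$, where $v\in A_\infty^\alpha$ satisfies
\[
va=waw^*v,\qquad v^*va=a,\qquad waw^*vv^*=waw^*\qquad(a\in A).
\]
In particular $vav^*=waw^*$, and $v$ is unitary if $A$ is unital.
Use Lemma~\ref{lem:O2}(iii) in the unital case and Lemma~\ref{lem:unitary} in the strongly stable case, and pass to the adjoint.
We obtain self-adjoint elements $b_1,\dots,b_m\in A_\infty^\alpha$ such that $u=e^{ib_1}\cdots e^{ib_m}$ satisfies $uwaw^*u^*=a$ for all $a\in A$.

Represent each $b_j$ by a self-adjoint sequence $(b_{j,n})_n$, which is asymptotically invariant by Remark~\ref{rem:brown}.
For large $n$, the path $t\mapsto e^{itb_{1,n}}\cdots e^{itb_{m,n}}$ has the required properties for $\theta_n$.
This is a contradiction.
\end{proof}

\section{Existence results}\label{sec:existence}

Throughout this section, $\alpha$ and $\beta$ are admissible actions on a nuclear \Cs-algebra $A$ with $\alpha^\sharp=\beta^\sharp$.
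Since every ideal is an intersection of primitive ideals, we have $\alpha_g(I)=\beta_g(I)$ for all ideals $I$ and all $g\in G$.

\begin{notation}[{cf.\ \cite[Notation 4.2]{PS}}]
Equip $E=L^2(G,A)$ with the action $\bar\beta$.
We identify $E$ with the compact operators from $A$ to $E$, so that $\xi^*\eta=\langle\xi,\eta\rangle$, and the operators $\xi\eta^*$ span a dense subspace of
\[
D=\K(E)=A\otimes\K(L^2(G)).
\]
The induced action on $D$ is $\delta=\beta\otimes\Ad(\lambda)$, which satisfies (S) and (O) by Remark~\ref{rem:permanence}.
Define a $*$-homomorphism
\[
\pi:A\to\M(D),\qquad(\pi(a)\xi)(h)=\beta_h(\alpha_h^{-1}(a))\,\xi(h).
\]
The identity $\beta_g\beta_{g^{-1}h}\alpha_{g^{-1}h}^{-1}=\beta_h\alpha_h^{-1}\alpha_g$ shows that $\delta_g\circ\pi=\pi\circ\alpha_g$.
We regard $\pi$ as a constant sequence and form $F^G(\pi)\subseteq F(\pi)$.
As $\beta_h\alpha_h^{-1}$ preserves each ideal $I$ of $A$, we have
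\begin{equation}\label{eq:ideals}
\pi(I)D\subseteq I\otimes\K(L^2(G)).
\end{equation}

Choose unit vectors $\chi_n\in C_c(G)\subseteq L^2(G)$ whose supports shrink to $1_G$.
Let $R_n:A\to E$ be the adjointable isometry $a\mapsto\chi_n\otimes a$, and define $*$-homomorphisms $j_n:A\to D$ by $j_n(a)=R_naR_n^*$.
They induce $j:A\to D_\infty$.
Continuity of the actions at $1_G$ gives
\begin{equation}\label{eq:R}
\|\pi(a)R_n-R_na\|\to0\qquad(a\in A).
\end{equation}
Fix an approximate unit $(e_n)_n$ of positive contractions in $A$, and put $q=[j_n(e_n)]$.
By \eqref{eq:R},
\[
\pi(a)q=q\pi(a)=j(a)=qj(a)\qquad(a\in A),
\]
so $q$ defines a projection in $F(\pi)$.
\end{notation}

\begin{lemma}\label{lem:dominate}
Every positive element $z\in F(\pi)$ has the form $c^*qc$ with $c\in F(\pi)$.
\end{lemma}

\begin{proof}
Let $b=[b_n]\in D_\infty\cap\pi(A)'$ represent $z^{1/2}$, with each $b_n$ positive.
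The ideal of $D$ generated by $j_n(I)$ is $I\otimes\K(L^2(G))$.
By \eqref{eq:ideals}, Theorem~\ref{thm:HB} therefore applies to $j_n$ and $b_n\pi(\,\cdot\,)b_n$.
Choose $d_n\in D$ such that
\[
\|d_n^*j_n(e_nae_n)d_n-b_n\pi(e_nae_n)b_n\|\le2^{-n}
\]
for $a=\one$ and for the first $n$ members $a$ of a dense sequence in $A$.
Put $c_n=j_n(e_n)d_n$.
The case $a=\one$ shows that this sequence is bounded and that $c=[c_n]$ satisfies $c^*c\le b^2$.
Since $c_n=R_nR_n^*c_n$, we have $\pi(a)c=j(a)c$ by \eqref{eq:R}.
Hence
\[
c^*\pi(a)c=c^*j(a)c=b^2\pi(a)\qquad(a\in A).
\]
Expanding and using this identity three times, we find
\[
(\pi(a)c-c\pi(a))^*(\pi(a)c-c\pi(a))=\pi(a)^*(c^*c-b^2)\pi(a)\le0.
\]
So $c$ commutes with $\pi(A)$, and $c^*qc\,\pi(a)=c^*j(a)c=b^2\pi(a)$.
\end{proof}

The following lemma is the central step.

\begin{lemma}\label{lem:projection}
The projection $q$ is equivalent in $F(\pi)$ to a projection $p\in F^G(\pi)$.
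\end{lemma}

\begin{proof}
Two sufficiently fast subsequences of the approximate unit of $D$ from Remark~\ref{rem:kasparov} give positive contractions $y,z\in F^G(\pi)$ with
\[
yq=q,\qquad zy=y.
\]
By Lemma~\ref{lem:dominate} we can write $z=c^*qc=(qc)^*y^2(qc)$ in $F(\pi)$.
By Corollary~\ref{cor:averaging} we then have $z=v^*y^2v$ for some $v\in F^G(\pi)$.
Thus $x=yv\in F^G(\pi)$ satisfies
\[
x^*x=z,\qquad zx=x.
\]
Let $s_1,s_2$ be the generators of $\Ot$.
Apply Lemma~\ref{lem:O2}(i) to $\Cs(x)$, and let $x_i\in F^G(\pi)$ be the image of $x\otimes s_i$.
Then $x_i^*x_i=z$, $x_1^*x_2=0$ and $(\one-z)^{1/2}x_i=0$.
It follows that
\[
V=x_1+(\one-z)^{1/2}\in\one+F^G(\pi)
\]
is an isometry with $V^*x_2=0$.
Therefore $p=\one-VV^*$ is a projection in $F^G(\pi)$ with $px_2=x_2$.
From $(x_2q)^*p(x_2q)=qzq=q$ we get $q\precsim p$ in $F(\pi)$.
Lemma~\ref{lem:dominate} gives $p\precsim q$, and so $p\sim q$ by Lemma~\ref{lem:O2}(ii).
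\end{proof}

\begin{theorem}[Existence]\label{thm:existence}
Let $\alpha$ and $\beta$ be admissible actions on a nuclear \Cs-algebra $A$ with $\alpha^\sharp=\beta^\sharp$.
For each tolerance $\tau$, some inner automorphism of $A$ is $\tau$-equivariant from $\alpha$ to $\beta$.
\end{theorem}

\begin{proof}
Represent the projection of Lemma~\ref{lem:projection} by $p\in D_\infty^\delta\cap\pi(A)'$.
Let $w=[w_n]\in D_\infty\cap\pi(A)'$ represent a partial isometry from $q$ to $p$.
Then
\[
w^*wj(a)=j(a),\qquad wj(a)w^*=p\pi(a)\qquad(a\in A).
\]
Put $\omega_n=w_nR_n\in E$.
The first identity gives $\omega_n^*\omega_na=R_n^*w_n^*w_nj_n(a)R_n\to a$.
Since $p$ is fixed and $\pi$ is equivariant, the second shows that the maps
\[
a\mapsto\omega_na\omega_n^*=w_nj_n(a)w_n^*
\]
are asymptotically equivariant from $\alpha$ to $\delta$.

We now move these vectors into $A$.
Let $\sigma:E\to A_{\infty,\beta}$ be given by (S) for $\beta$.
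Like any representation of a Hilbert module, it induces a $*$-homomorphism $\kappa:D\to A_{\infty,\beta}$ with $\kappa(\xi\eta^*)=\sigma(\xi)\sigma(\eta)^*$; see \cite[Section 4.6]{BO08}.
This map is equivariant, and
\[
\sigma(\omega_n)^*\sigma(\omega_n)=\omega_n^*\omega_n,\qquad
\sigma(\omega_n)a\sigma(\omega_n)^*=\kappa(\omega_na\omega_n^*).
\]
As in the proof of Lemma~\ref{lem:averaging}, let $x_n\in A$ be a sufficiently late term of a sequence representing $\sigma(\omega_n)$.
We obtain $x=[x_n]\in A_\infty$ such that $x^*xa=a$ for all $a\in A$, and such that the maps $a\mapsto x_nax_n^*$ are asymptotically equivariant from $\alpha$ to $\beta$.

It remains to replace $x$ by an element of $\U(\one+A_\infty)$, since such an element lifts to a sequence in $\U(\one+A)$.
If $A$ is stable, this is achieved by Lemma~\ref{lem:unitary} for the trivial group.

If $A$ is unital, then $x$ is an isometry.
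The projection $r=xx^*$ lies in $A_\infty^\beta$, by asymptotic equivariance at $a=\one$.
Apply Lemma~\ref{lem:averaging} to the identity map of $(A,\beta)$ and the equation $x^*rx=\one$.
It yields $\one\precsim r$ in $A_\infty^\beta$.
By Lemma~\ref{lem:O2}(ii) there is an isometry $s\in A_\infty^\beta$ with $ss^*=r$.
Then $s^*x$ is unitary, and the maps $a\mapsto s_n^*x_nax_n^*s_n$ are asymptotically equivariant because $s$ is fixed.
\end{proof}

\section{The classification theorem}\label{sec:classification}

\begin{proposition}\label{prop:intertwining}
Let $\alpha$ and $\beta$ be admissible actions on a nuclear \Cs-algebra $A$ with $\alpha^\sharp=\beta^\sharp$.
Then there is a very strong cocycle conjugacy $(\theta,\bbu):(A,\alpha)\to(A,\beta)$ with $\theta(I)=I$ for every ideal $I$.
\end{proposition}

\begin{proof}
Let $(a_n)_{n\ge0}$ be dense in $A$, and put $\gamma^0=\alpha$, $\gamma^1=\beta$ and $\F_0=\{a_0\}$.
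We construct actions $\gamma^n$, finite sets $\F_n$, inner automorphisms $\theta_n$, and paths $(u_{n,t})_{t\in[0,1]}$ in $\U(\one+A)$ starting at $\one$, such that:
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item $\F_{n+1}=\F_n\cup\theta_n(\F_n)\cup\{a_{n+1}\}$;
\item $\theta_n$ is $\tau_n$-equivariant from $\gamma^n$ to $\gamma^{n+1}$;
\item $\|\theta_{n+1}(\theta_n(a))-a\|<2^{-n}$ for $a\in\F_n$;
\item $\|\gamma^n_g(u_{n,t})-u_{n,t}\|<2^{-n}$ for $g\in K_n$ and $t\in[0,1]$;
\item $\gamma^{n+2}_g=\Ad(u_{n,1})\circ\gamma^n_g\circ\Ad(u_{n,1}^*)$.
\end{enumerate}
Here $\tau_n$ is the tolerance that Theorem~\ref{thm:uniqueness} assigns to $\gamma^n$ and $(\F_n,K_n,2^{-n})$, strengthened so that $\tau_n$-equivariance implies $(\F_n,K_n,2^{-n})$-equivariance.
By (e), all $\gamma^n$ are admissible and induce the same action on $\Prim(A)$.

Theorem~\ref{thm:existence} provides $\theta_0$.
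Suppose that $\gamma^n$, $\gamma^{n+1}$, $\F_n$ and $\theta_n$ have been found.
They determine $\F_{n+1}$ and $\tau_{n+1}$.
By Theorem~\ref{thm:existence} there is an inner automorphism $\psi$ that is $\tau_{n+1}$-equivariant from $\gamma^{n+1}$ to $\gamma^n$.
Since the inequality in (b) is strict, we can take $\psi$ so nearly equivariant that $\psi\circ\theta_n$ is $\tau_n$-equivariant from $\gamma^n$ to itself.
Let $(u_{n,t})_t$ be the path that Theorem~\ref{thm:uniqueness} gives for $\psi\circ\theta_n$.
Put $\theta_{n+1}=\Ad(u_{n,1})\circ\psi$, and define $\gamma^{n+2}$ by (e).
Then (c) and (d) hold.
So does (b) for $n+1$, because
\[
\gamma^{n+2}_g\circ\theta_{n+1}-\theta_{n+1}\circ\gamma^{n+1}_g
=\Ad(u_{n,1})\circ(\gamma^n_g\circ\psi-\psi\circ\gamma^{n+1}_g).
\]
This completes the recursion.

For $a\in\F_n$, both $\theta_{n+2}(a)$ and $\theta_n(a)$ lie within $2^{-n}$ of $\theta_{n+2}\theta_{n+1}\theta_n(a)$, by (a) and (c).
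Hence the point-norm limits $\theta=\lim_k\theta_{2k}$ and $\lim_k\theta_{2k+1}$ exist, and by (c) they are mutually inverse.
Both map each ideal into itself, so $\theta(I)=I$ for all $I$.

Define continuous paths $X,Y:[0,\infty)\to\U(\one+A)$ by $X_0=Y_0=\one$ and
\[
X_{k+t}=u_{2k,t}X_k,\qquad Y_{k+t}=u_{2k+1,t}Y_k\qquad(k=0,1,2,\dots,\ t\in[0,1]).
\]
By (e) we have $\gamma^{2k}_g=\Ad(X_k\alpha_g(X_k)^*)\circ\alpha_g$, and therefore
\[
X_{k+t}\alpha_g(X_{k+t})^*=u_{2k,t}\gamma^{2k}_g(u_{2k,t})^*\cdot X_k\alpha_g(X_k)^*.
\]
By (d), the limit $\bbx_g=\lim_{t\to\infty}X_t\alpha_g(X_t)^*$ exists in norm, uniformly on compact sets.
The same holds for $\bby_g=\lim_{t\to\infty}Y_t\beta_g(Y_t)^*$.
Letting $n=2k\to\infty$ in (b), we get
\begin{equation}\label{eq:limit}
\theta\circ\Ad(\bbx_g)\circ\alpha_g=\Ad(\bby_g)\circ\beta_g\circ\theta.
\end{equation}
Thus $\bbu_g=\theta(\bbx_g)^*\bby_g$ satisfies $\theta\circ\alpha_g=\Ad(\bbu_g)\circ\beta_g\circ\theta$.

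Finally, put $Z_t=\theta(X_t)^*Y_t$.
Uniformly on compact sets as $t\to\infty$, equation \eqref{eq:limit} gives
\begin{align*}
Z_t\beta_g(Z_t)^*
&=\theta(X_t)^*\,\bby_g\,\beta_g(\theta(X_t))+o(1)\\
&=\theta\big(X_t^*\bbx_g\alpha_g(X_t)\bbx_g^*\big)\bby_g+o(1)=\bbu_g+o(1).
\end{align*}
As a limit of coboundaries, $\bbu$ is a $\beta$-cocycle, and $(\theta,\bbu)$ is a very strong cocycle conjugacy.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In cases (ii) and (iii), both actions are admissible by Lemma~\ref{lem:ASO}.
Theorem~\ref{thm:kirchberg} gives an isomorphism $\f_0:A\to B$ that induces $f$.
Since $f$ is equivariant, the admissible action $\alpha'_g=\f_0\circ\alpha_g\circ\f_0^{-1}$ on $B$ induces $\beta^\sharp$.
Let $(\theta,\bbu):(B,\alpha')\to(B,\beta)$ be given by Proposition~\ref{prop:intertwining}.
Then $(\theta\circ\f_0,\bbu)$ is a very strong cocycle conjugacy that induces $f$.

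In case (i), choose isometries $r_i\in\M(A)$ with $\sum_{i=1}^\infty r_ir_i^*=\one$ strictly.
The isomorphism $a\otimes e_{ij}\mapsto r_iar_j^*$ and the cocycle $g\mapsto\sum_ir_i\alpha_g(r_i)^*$ form a cocycle conjugacy from $\alpha\otimes\id_\K$ to $\alpha$; this observation is \cite[Proposition 1.4]{GS24}.
Do the same for $\beta$, and use these two cocycle conjugacies to transport $f$ to an equivariant homeomorphism $\Prim(A\otimes\K)\to\Prim(B\otimes\K)$.
The actions $\alpha\otimes\id_\K$ and $\beta\otimes\id_\K$ are admissible by Remark~\ref{rem:permanence}, so the previous paragraph lifts this homeomorphism to a cocycle conjugacy.
Transporting back gives a cocycle conjugacy $(A,\alpha)\to(B,\beta)$ that induces $f$.
\end{proof}

\begin{remark}[{cf.\ \cite[Corollary 5.8]{PS}}]
For compact $G$, a very strong cocycle conjugacy $(\f,\bbu)$ can be turned into a conjugacy by the usual averaging.
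Choose $Z\in\U(\one+B)$ with $\max_{g\in G}\|\bbu_g\beta_g(Z)-Z\|<1$.
For normalised Haar measure, $x=\int_G\bbu_g\beta_g(Z)\,dg$ is invertible and satisfies $\bbu_g\beta_g(x)=x$.
Its unitary part $W$ thus satisfies $\bbu_g=W\beta_g(W)^*$.
Hence $\Ad(W^*)\circ\f$ is equivariant, and it induces the same map on primitive ideals as $\f$.
This covers all three cases of Theorem~\ref{thm:main}, since for compact groups case (i) is contained in case (ii) by \cite[Proposition 6.3]{GS24}.
\end{remark}

\end{document}
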